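\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\allowdisplaybreaks

\begin{document}

\title[Scalar curvature and successive minima]{Scalar curvature and the successive minima of rational curves on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive scalar curvature on a compact K\"ahler manifold forces the existence of rational curves, and more curvature should force them to be smaller or to move in more directions. We make this precise by bounding the average scalar curvature in terms of $1/\lambda_1+\ldots+1/\lambda_n$, where $\lambda_k$ is the least area of a free rational curve that moves in at least $k$ directions with one point held fixed. The bound is optimal up to a factor of two in every dimension and for all prescribed lower bounds on the $\lambda_k$. It comes from a pseudo-effectivity theorem which contains the uniruledness theorem of Heier-Wong and the optimal Miyaoka-Mori estimate for $\lambda_1$. We also show that the sharp inequality suggested by weighted projective spaces holds for surfaces, but fails in every dimension greater than three.
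\end{abstract}

\maketitle

\section{Introduction and statement of the results}
A compact connected K\"ahler manifold $M$ of dimension $n$ is uniruled exactly when it contains a {\it free} rational curve, i.e., a non-constant holomorphic map $f:\PP^1\to M$ such that
$$f^*T_M=\OO(b_1)\oplus\ldots\oplus\OO(b_n)\quad\text{with all } b_i\geq 0.$$
We call the number of positive $b_i$ the {\it rank} $\rk(f)$ of $f$. It counts the directions in which a point of the curve can move while another point is held fixed. Free curves of rank $n$ exist if and only if $M$ is rationally connected. We refer to \cite{Kol96} for the basic theory.\par

The link with scalar curvature goes back to Yau \cite{Yau74}, who showed that a K\"ahler metric of positive total scalar curvature forces all plurigenera to vanish. Building on \cite{BDPP13}, Heier-Wong \cite[Theorem 1.1]{HW12} proved that a projective manifold with such a metric is uniruled. By the work of Ou \cite{Ou25}, projectivity is not needed. The converse fails, as shown by Sha-Wang \cite{SW26b}.\par

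To discuss quantitative forms of this theorem, we normalize the scalar curvature $s$ of a K\"ahler form $\omega$ as in \cite{HW12}, by $\Ric\wedge\,\omega^{n-1}=\frac 2n s\,\omega^n$. If $\bar s$ denotes its average, we set
$$\sigma=\sigma(\omega)=\frac{\bar s}{\pi n}=\frac{\int_M c_1(M)\wedge\omega^{n-1}}{\int_M\omega^n}.$$
Let $\lambda_1$ be the least area $\int_{\PP^1}f^*\omega$ of a free rational curve. The best known general estimate for it is
\begin{equation}\label{MM}
\sigma\leq\frac{n+1}{\lambda_1}.
\end{equation}
For polarized manifolds, this is due to Miyaoka-Mori \cite{MM86} with the constant $2n$, and to Jovinelly-Lehmann-Riedl \cite{JLR25} with the optimal constant $n+1$. The K\"ahler case is due to Li-Sun-Wang-Zhou \cite[Theorem 1.3]{LSWZ26}. Sharp estimates for the $2$-systole, which is at most $\lambda_1$, were obtained by Tsiamis \cite{Tsi26} and Sha-Wang \cite{SW26a}.\par

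Each of these estimates involves a single area. In particular, \eqref{MM} does not distinguish a manifold which is small in one direction from a manifold which is small in all of them. We therefore introduce the {\it successive minima}
$$\lambda_k=\inf\Big\{\int_{\PP^1}f^*\omega\ :\ f\text{ is free and }\rk(f)\geq k\Big\},\qquad k=1,\ldots,n.$$
They satisfy $0<\lambda_1\leq\ldots\leq\lambda_n\leq\infty$, and we put $1/\infty=0$. The finite ones are attained, because curves of bounded area represent only finitely many real homology classes. Our first result is the following.

\begin{theorem}\label{mthm1}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. Then its average scalar curvature satisfies
$$\bar s\leq 2\pi n\left(\frac1{\lambda_1}+\ldots+\frac1{\lambda_n}\right).$$
\end{theorem}

If $\bar s>0$, then $\lambda_1$ is finite, which is the theorem of Heier-Wong. In terms of $\sigma$, the inequality reads $\sigma\leq 2\sum 1/\lambda_k$, with a constant independent of the dimension. When the minima are spread out, it improves on \eqref{MM} by a factor of up to $(n+1)/2$. We deduce it from a more precise statement about the canonical line bundle $K_M$.

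\begin{theorem}\label{mthm2}
Let $(M,\omega)$ be a compact K\"ahler manifold with exactly $r\geq 1$ finite successive minima. Let $t_1,\ldots,t_r$ be positive real numbers such that $t_k\leq\lambda_k$ for all $k$ and all ratios $t_{k+1}/t_k$ are integers. Set
$$c=\frac 2{t_1}+\frac1{t_2}+\ldots+\frac1{t_r}.$$
Then $c_1(K_M)+c\,[\omega]$ is pseudo-effective. In particular, $\sigma\leq c$.
\end{theorem}

The choice $t_1=\ldots=t_r=\lambda_1$ recovers \eqref{MM}. On the product of $\PP^r$ with a torus, this choice gives exactly the pseudo-effective threshold, so none of the coefficients in $c$ can be lowered. Two further consequences are as follows.

\begin{corollary}\label{cor_log2}
Every compact K\"ahler manifold satisfies
$$\sigma\leq\frac1{\log 2}\left(\frac2{\lambda_1}+\frac1{\lambda_2}+\ldots+\frac1{\lambda_n}\right).$$
\end{corollary}

\begin{corollary}\label{cor_curve}
A compact K\"ahler manifold of dimension $n$ with positive total scalar curvature contains a free rational curve $f$ with
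$$\int_{\PP^1}f^*\omega\leq 2\left(1+\frac12+\ldots+\frac1n\right)\frac{\rk(f)}{\sigma}.$$
\end{corollary}

Thus, when area is measured per direction of motion, the linear dependence on $n$ in \eqref{MM} becomes logarithmic. Resolutions of weighted projective spaces show that there is little room for improvement.

\begin{theorem}\label{sharp}
Let $0<t_1\leq\ldots\leq t_n$ and $\varepsilon>0$ be real numbers. There is a projective manifold of dimension $n$ with a K\"ahler form such that $\lambda_k\geq t_k$ for all $k$ and
$$\sigma>\frac1{t_1}+\ldots+\frac1{t_n}-\varepsilon.$$
If all ratios $t_{k+1}/t_k$ are integers, then $1/t_n$ may be added to the right hand side.
\end{theorem}

Hence the supremum of $\sigma$ under the constraints $\lambda_k\geq t_k$ always lies between $\sum1/t_k$ and $2\sum1/t_k$. The choice $t_k=k$ shows that Corollary \ref{cor_curve} is also optimal up to the factor $2$.\par

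In view of these examples, the statement one would most like to have is
\begin{equation}\label{ideal}
\sigma\leq\frac1{\lambda_1}+\ldots+\frac1{\lambda_{n-1}}+\frac2{\lambda_n},
\end{equation}
which is an equality for projective spaces and quadrics. It turns out to be false, and the divisibility assumption in Theorem \ref{mthm2} cannot be omitted.

\begin{theorem}\label{counter}
Inequality \eqref{ideal} holds for all compact K\"ahler manifolds of dimension $n\leq2$. In every dimension $n\geq4$, it fails on some projective manifold. For all sufficiently large $n$, there are even projective manifolds with K\"ahler forms such that
$$\sigma>\frac2{\lambda_1}+\frac1{\lambda_2}+\ldots+\frac1{\lambda_n}.$$
\end{theorem}

We do not determine the best constant in Corollary \ref{cor_log2}; see Section \ref{sec_concl}.\par

The proof of Theorem \ref{mthm2} rests on a form of bend and break \cite{Mor79} at many points simultaneously. This idea comes from \cite{JLR25}. The use of bend and break to produce families of rational curves of large dimension is the subject of \cite{JLR26}. Proposition \ref{threshold} below is a statement of that kind; we claim no novelty for it, but prove it in the exact form we need. The new ingredient is a recursion (Proposition \ref{recursion}) in which the rank of the curves takes the place of the dimension of the manifold. The passage from rationally connected manifolds to arbitrary K\"ahler manifolds uses the theorems of Ou \cite{Ou25} and Cao-H\"oring \cite{CH20}.\par

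The shape of our results was suggested by the geometry of numbers. Henk-Sch\"urmann-Wills \cite{HSW05} bound the ratio of lattice surface area to volume of a symmetric lattice polytope in terms of its successive minima, and the device of rounding successive minima to a divisibility chain appears in the work of Henk \cite{Hen02}. A different notion of successive minima on projective varieties, defined through base loci, was studied by Ambro-Ito \cite{AI20}.

\section{A dimension estimate for families of curves}\label{sec_dim}
In this section, $\kappa$ is an algebraically closed field of any characteristic, $X\subset\PP^N$ is a projective variety over $\kappa$, and $\hat X\subset\Aff^{N+1}$ is its affine cone. Degrees are taken with respect to $\OO(1)$. We fix an integer $\ell\geq1$ and a closed subset $B\subset X$ such that
\begin{equation}\label{condB}
\text{every non-constant map $\PP^1\to X$ of degree $<\ell$ has its image in $B$.}
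\end{equation}
For $v\in\hat X\setminus\{0\}$ and an integer $e\geq1$, let $Z_v(e)$ be the set of polynomial maps $P:\Aff^1\to\hat X$ of degree $<e$ which can be written as
\begin{equation}\label{factor}
P(z)=Q(z)\prod_j(1-z/z_j)^{\mu_j}.
\end{equation}
Here $Q:\Aff^1\to\hat X\setminus\{0\}$ is a polynomial map with $Q(0)=v$, the $z_j$ are non-zero, the $\mu_j$ are positive integers, and we require that $[Q(z_j)]\in B$ whenever $\mu_j<\ell$. The product may be empty.\par

Writing $P=v+c_1z+\ldots+c_{e-1}z^{e-1}$, we regard $Z_v(e)$ as a subset of the affine space of all $(c_1,\ldots,c_{e-1})$. It is constructible, because the data in \eqref{factor} are parametrized by a scheme of finite type. It contains the origin and is invariant under rescaling of $z$, which acts on $c_j$ with weight $j$. Its dimension depends only on the point $[v]\in X$.

\begin{proposition}\label{count}
Let $L$ be a line bundle of degree $d$ on a smooth connected projective curve $C$. Let $p_1,\ldots,p_m\in C$ be distinct points, where $me>d$, and trivialize $L$ near each of them. Given $v_1,\ldots,v_m\in\hat X\setminus\{0\}$, let $S$ be the locally closed set of all $\xi\in H^0(C,L)^{N+1}$ which vanish nowhere, map $C$ into $X$, and satisfy $\xi(p_i)=v_i$ for all $i$. Then
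$$\dim S\leq\sum_{i=1}^m\dim Z_{v_i}(e).$$
\end{proposition}

The requirement on the roots in \eqref{factor} will be verified by means of the following standard observation.

\begin{lemma}\label{basepoint}
Let $V$ be a smooth scheme of relative dimension one over $\kappa[[\tau]]$ with special fiber $\Gamma$, and let $\xi:V\to\hat X$ be a morphism over $\kappa$. Suppose that $y\in\Gamma$ is an isolated zero of $\xi$ and that $\xi|_\Gamma$ vanishes to order $\mu$ at $y$. Then the value at $y$ of the induced map from $\Gamma$ to $X$ lies in the image of a non-constant map $\PP^1\to X$ of degree at most $\mu$.
\end{lemma}

\begin{proof}
We may assume that $y$ is the only zero of $\xi$. There is a sequence of point blow-ups $\nu:V'\to V$ over $y$ after which the components of $\xi$ generate an invertible ideal $\OO(-E)$. We obtain a morphism $\varphi:V'\to X$ with $\varphi^*\OO(1)=\OO(-E)$. Write $\nu^*\Gamma=\Gamma'+\sum n_jE_j$, where $\Gamma'$ is the strict transform, the $E_j\cong\PP^1$ are the exceptional curves, and $n_j\geq1$. Since $\nu^*\Gamma\cdot E=0$ and $\Gamma'\cdot E=\mu$, we have
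$$\sum_j n_j\deg(\varphi|_{E_j})=-\sum_j n_j\,E\cdot E_j=\mu>0.$$
So the connected set $\varphi(\nu^{-1}(y))$ is not a point, and it is the union of the images of those $\varphi|_{E_j}$ which are non-constant. Each of them has degree at most $\mu$, and the set contains the value in question.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
By graded Noether normalization, for each $i$ there are $\dim Z_{v_i}(e)$ weighted homogeneous polynomials $\phi_{i,l}$ of positive weight in $c_1,\ldots,c_{e-1}$ whose only common zero on the closure of $Z_{v_i}(e)$ is the origin. Choose a local parameter $w_i$ at $p_i$ and expand $\xi\in S$ as
$$\xi=v_i+\sum_{j\geq1}c_{i,j}\,w_i^j.$$
It suffices to show that the morphism
$$\Phi:\xi\mapsto\big(\phi_{i,l}(c_{i,1},\ldots,c_{i,e-1})\big)_{i,l}$$
has finite fibers on $S$.\par

Suppose that a fiber contains a curve. At a point at infinity of this curve, we obtain a $\kappa((\tau))$-valued point $\xi$ of $S$ such that $\Phi(\xi)$ is constant and some coordinate of $\xi$ has a pole at $\tau=0$. As $me>d$, a section of $L$ is determined by its Taylor coefficients of order $<e$ at $p_1,\ldots,p_m$. Thus, every linear function on $H^0(C,L)$ is a $\kappa$-linear combination of these coefficients. It follows, first, that $e\geq2$ and
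$$h=\max\left\{\frac{-\ord_\tau c_{i,j}}{j}\ :\ 1\leq i\leq m,\ 1\leq j<e\right\}>0,$$
where the order of a vector is the least order of its components. It follows, second, that
$$-\ord_\tau c_{i,j}\leq(e-1)h<jh\qquad\text{for all } j\geq e.$$
After replacing $\tau$ by a root, we may assume that $h$ is an integer. Fix an index $i$ at which the maximum is attained. Then the series
\begin{equation}\label{rescaled}
v_i+\sum_{j\geq1}c_{i,j}\,\tau^{jh}z^j
\end{equation}
has coefficients in $\kappa[[\tau]]^{N+1}$, and its reduction modulo $\tau$ is a non-constant polynomial $P$ of degree $<e$. If $\phi_{i,l}$ has weight $a>0$, then $\phi_{i,l}(P)$ is the reduction of $\tau^{ah}\phi_{i,l}(c_{i,1},\ldots,c_{i,e-1})$. This reduction is zero, because $\Phi(\xi)$ is constant. To reach a contradiction, it remains to check that $P\in Z_{v_i}(e)$.\par

Let $C^\circ$ be an affine neighborhood of $p_i$ on which $L$ is trivialized and on which $w_i$ is \'etale and vanishes only at $p_i$. The scheme
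$$V=\{w_i=\tau^hz\}\subset C^\circ\times\Aff^1\times\Spec\kappa[[\tau]]$$
is smooth over $\kappa[[\tau]]$, and its special fiber is $\Aff^1$. On the generic fiber, $\xi$ is regular and has no zeros. Its expansion at the point $z=\tau=0$ is \eqref{rescaled}, so it has no pole along the special fiber. Hence $\xi$ extends to a morphism $V\to\hat X$, which restricts to $P$ on the special fiber. Factor $P$ as in \eqref{factor}, with the $z_j$ being the distinct zeros of $P$. By Lemma \ref{basepoint} and \eqref{condB}, we have $[Q(z_j)]\in B$ whenever $\mu_j<\ell$. Therefore $P\in Z_{v_i}(e)$, as required.
\end{proof}

\section{The case of rationally connected manifolds}\label{sec_rc}
We now prove Theorem \ref{mthm2} for rationally connected manifolds. Let $X\subset\PP^N$ be a rationally connected complex projective manifold of dimension $n\geq1$, with hyperplane class $H$ and canonical class $K$. The successive minima are taken with respect to $H$, so they are positive integers. We use the following facts from \cite[Sections II.3 and II.7]{Kol96}.
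\begin{itemize}
\item[(F1)] At a free map $f$, the space of maps $\PP^1\to X$ with a prescribed value at a point $p$ is smooth of dimension $-K\cdot f\geq2$, with tangent space $H^0(\PP^1,f^*T_X(-p))$. Freeness is an open condition, and the free deformations of $f$ cover a dense open subset of $X$.
\item[(F2)] The non-constant, non-free maps $\PP^1\to X$ of bounded degree have their images in a proper closed subset.
\item[(F3)] The union of two free curves with a common point deforms to a free curve whose class is the sum of their classes.
\end{itemize}
By (F2), we can apply Section \ref{sec_dim} with $\ell=\lambda_1$ and a proper closed subset $B\subset X$. For an integer $e\geq1$, we define
$$D(e)=\max\{-K\cdot f\ :\ f\text{ is free and }\deg f<e\},$$
with $D(e)=0$ if there is no such $f$.

\begin{lemma}\label{dimZ}
For every $e\geq1$, there is a dense open subset $U_e\subset X$ such that $\dim Z_v(e)\leq D(e)$ whenever $[v]\in U_e$.
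\end{lemma}

\begin{proof}
By (F1) and (F2), we can choose $U_e$ disjoint from $B$ in such a way that every point of $U_e$ lies on a free curve of degree $\ell$, and every non-constant map $\PP^1\to X$ of degree $<e$ meeting $U_e$ is free. Let $x=[v]\in U_e$, and consider the data in \eqref{factor} with fixed exponents $\mu_j$.\par

The polynomial $Q$ is determined by the map $f=[Q]:\PP^1\to X$, which has degree $\deg Q$ and satisfies $f(0)=x$. This map is constant or free, so in either case it depends on $-K\cdot f$ parameters. As $x\notin B$, the set $f^{-1}(B)$ is finite. Thus, once $f$ is given, only those $z_j$ with $\mu_j\geq\ell$ can vary. If there are $a$ of them, then the data depend on at most $-K\cdot f+a$ parameters, and $\deg f+a\ell<e$.\par

If $a=0$, this number of parameters is at most $D(e)$ by definition. If $a>0$, take an $a$-fold cover $\PP^1\to\PP^1$ of a free curve of degree $\ell$ through $x$, and combine it with $f$ by (F3) unless $f$ is constant. The result is a free curve of degree $\deg f+a\ell<e$ and anticanonical degree at least $-K\cdot f+2a$. Hence $-K\cdot f+a\leq D(e)$.
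\end{proof}

We apply Proposition \ref{count} twice. The first application is to rational curves, and it is here that the rank enters.

\begin{proposition}\label{recursion}
Let $1\leq k<n$, and let $m,e$ be positive integers with $me\leq\lambda_{k+1}$. Then
$$D(me)+k+1\leq m\,(D(e)+k+1).$$
\end{proposition}

\begin{proof}
We may assume that there is a free curve $f$ of degree $d<me$ with $-K\cdot f=D(me)$. After deforming $f$, we can choose distinct points $p_1,\ldots,p_m\in\PP^1$ which are mapped into $U_e$. Lift $f$ to $\xi\in H^0(\PP^1,\OO(d))^{N+1}$, trivialize $\OO(d)$ near the $p_i$, and put $v_i=\xi(p_i)$.\par

Let $W$ be the component containing $f$ of the smooth variety of free maps $f'$ with $f'(p_1)=f(p_1)$. It has dimension $D(me)$. Each $f'\in W$ has a unique lift $\xi'$ with $\xi'(p_1)=v_1$, and this lift depends algebraically on $f'$.\par

For $i\geq2$, the differential of the evaluation map $f'\mapsto f'(p_i)$ is
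$$H^0(\PP^1,f'^*T_X(-p_1))\to T_{X,f'(p_i)}.$$
Its rank is $\rk(f')$, which is at most $k$ because $d<\lambda_{k+1}$. As we are in characteristic zero, the points $f'(p_i)$ sweep out a set of dimension at most $k$. So the points $\xi'(p_i)\in\hat X$ sweep out a set of dimension at most $k+1$. Consequently, the fiber through $f$ of the map
$$W\to\hat X^{m-1},\qquad f'\mapsto(\xi'(p_2),\ldots,\xi'(p_m)),$$
has dimension at least $D(me)-(m-1)(k+1)$. By Proposition \ref{count} and Lemma \ref{dimZ}, it has dimension at most $mD(e)$.
\end{proof}

The second application is to curves of arbitrary genus in positive characteristic. We need the following duality theorem.

\begin{theorem}[{\cite[Theorem 2.2]{BDPP13}}]\label{bdpp}
A real divisor class on a complex projective manifold $X$ of dimension $n$ is pseudo-effective if and only if it is non-negative on all classes $\nu_*(A_1\cdots A_{n-1})$, where $\nu:X'\to X$ is a birational morphism from a projective manifold and the $A_i$ are very ample divisors on $X'$.
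\end{theorem}

\begin{proposition}\label{threshold}
For every integer $e\geq1$, the class
$$K+\frac{D(e)+n+1}{e}\,H$$
is pseudo-effective.
\end{proposition}

\begin{proof}
By Theorem \ref{bdpp} and Bertini's theorem, it suffices to prove
\begin{equation}\label{slope}
-K\cdot f\leq\frac{D(e)+n+1}{e}\deg f
\end{equation}
for every non-constant map $f:C\to X$ from a smooth connected projective curve whose image meets $U_e$. Let $\gamma$ be the genus of $C$.\par

We spread out $X\subset\PP^N$, $B$, $C$ and $f$ over a finitely generated subring $R\subset\CC$. After localizing $R$, the models of $X$ and $C$ are smooth with connected geometric fibers, and the following two statements hold in every geometric fiber.\par

First, \eqref{condB} holds. Indeed, consider the pairs consisting of a non-constant map from $\PP^1$ of degree $<\ell$ and a point which is mapped outside of $B$. They form a scheme of finite type over $R$ with empty generic fiber.\par

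Second, for all but finitely many points $p$ of the curve, we have $\dim Z_v(e)\leq D(e)$ when $[v]=f(p)$. Here $D(e)$ is the number defined over $\CC$. To see this, note that the sets $Z_v(e)$ are the fibers of a constructible set defined over $R$, so their dimension is a constructible function \cite[9.5.5]{EGA}. By Lemma \ref{dimZ}, the inequality holds at the generic point of the model of $C$, and hence on a dense open subset of this model.\par

We now pass to a geometric fiber of positive characteristic, keeping the notation. Let $f_q:C_q\to X$ be the composite of $f$ with an iterated Frobenius morphism $C_q\to C$ of degree $q$. The curve $C_q$ has genus $\gamma$, and $L=f_q^*\OO(1)$ has degree $d=q\deg f$. By \cite[Section II.1]{Kol96}, the space of maps $C_q\to X$ has dimension at least $-qK\cdot f+n(1-\gamma)$ at $f_q$. Requiring the pull-back of $\OO(1)$ to remain isomorphic to $L$ lowers the dimension by at most $\gamma$. Hence the variety of nowhere vanishing elements of $H^0(C_q,L)^{N+1}$ which map $C_q$ into $X$ has dimension at least
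$$-qK\cdot f+n(1-\gamma)-\gamma$$
at a lift $\xi$ of $f_q$.\par

Put $m=\lfloor d/e\rfloor+1$. Choose distinct points $p_1,\ldots,p_m\in C_q$ such that $\dim Z_{v_i}(e)\leq D(e)$ for $v_i=\xi(p_i)$. Prescribing these $m$ values lowers the dimension by at most $m\dim\hat X=m(n+1)$. Proposition \ref{count} therefore gives
$$-qK\cdot f+n(1-\gamma)-\gamma\leq m\,(D(e)+n+1)\leq\left(\frac{q\deg f}{e}+1\right)(D(e)+n+1).$$
Dividing by $q$ and letting $q\to\infty$ yields \eqref{slope}.
\end{proof}

We can now prove the pseudo-effectivity in Theorem \ref{mthm2} when $M$ is rationally connected, so that $r=n$. In this case, $H^{2,0}(M)=0$. Thus, $M$ is projective and $[\omega]$ is the class of an ample $\RR$-divisor. Since the pseudo-effective cone is closed, we may replace $[\omega]$ by a nearby ample $\QQ$-divisor $H$ with $H-[\omega]$ ample, which does not decrease any $\lambda_k$. For the same reason, we may multiply all $t_k$ by a common factor slightly less than one, so as to make them rational. After multiplying $H$ and the $t_k$ by a suitable positive integer, $H$ is very ample and the $t_k$ are integers. Set
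$$\delta_k=\frac{D(t_k)+k+1}{t_k}.$$
As $t_1\leq\lambda_1$, we have $D(t_1)=0$ and $\delta_1=2/t_1$. Proposition \ref{recursion}, applied with $e=t_k$ and $m=t_{k+1}/t_k$, gives
$$\delta_{k+1}=\frac{D(t_{k+1})+k+1}{t_{k+1}}+\frac1{t_{k+1}}\leq\delta_k+\frac1{t_{k+1}}.$$
Hence $\delta_n\leq c$. By Proposition \ref{threshold}, the class $K+\delta_nH$ is pseudo-effective, and therefore so is $K+cH$.

\section{The case of arbitrary compact K\"ahler manifolds}
In this section, we finish the proofs of Theorems \ref{mthm1} and \ref{mthm2} and of their corollaries. Recall that a real $(1,1)$-class on a compact K\"ahler manifold is {\it pseudo-effective} if it contains a closed positive current. Such classes form a closed convex cone and pair non-negatively with $\omega^{n-1}$. We use two known results.

\begin{theorem}[{\cite[Theorem 1.1]{Ou25}}]\label{ou}
The canonical class of a compact K\"ahler manifold which is not uniruled is pseudo-effective.
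\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{CH20}}]\label{ch}
Let $\psi:M'\to Y$ be a surjective holomorphic map with connected fibers between compact K\"ahler manifolds. Assume that the general fiber $F$ is simply connected with $H^0(F,\Omega^2_F)=0$. If $\omega'$ is a K\"ahler form on $M'$ such that $c_1(K_F)+[\omega'|_F]$ is pseudo-effective, then $c_1(K_{M'/Y})+[\omega']$ is pseudo-effective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mthm2}]
The maximal rationally connected fibration of $M$ is almost holomorphic, and its base is not uniruled (see \cite{Cam04}, \cite{GHS03}). We choose a model $\psi:M'\to Y$ of it such that $M'$ and $Y$ are compact K\"ahler manifolds and the modification $\nu:M'\to M$ is an isomorphism near a general fiber $F$. As $M$ is uniruled, $\dim F\geq1$. By Section \ref{sec_rc}, we may assume that $Y$ is not a point. The manifold $F$ is rationally connected, and hence it is simply connected with $H^0(F,\Omega_F^2)=0$.\par

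The normal bundle of $F$ in $M$ is trivial. If $f$ is a free curve in $F$, then $H^1(\PP^1,f^*T_F)=0$, so $f^*T_M$ is the direct sum of $f^*T_F$ and a trivial bundle. Thus, $f$ is free in $M$ and has the same rank there. It follows that $\dim F\leq r$ and
$$t_k\leq\lambda_k(M,\omega)\leq\lambda_k(F,\omega|_F)\qquad\text{for }k\leq\dim F.$$
By Section \ref{sec_rc}, the class $c_1(K_F)+c\,[\omega|_F]$ is pseudo-effective.\par

Let $\eta$ be a K\"ahler form on $M'$. We apply Theorem \ref{ch} to $\omega'=c\,\nu^*\omega+\varepsilon\eta$, add the class $\psi^*c_1(K_Y)$, which is pseudo-effective by Theorem \ref{ou}, and let $\varepsilon\to0$. This shows that $c_1(K_{M'})+c\,\nu^*[\omega]$ is pseudo-effective. The same is then true of its push-forward $c_1(K_M)+c\,[\omega]$. Pairing with $\omega^{n-1}$ gives $\sigma\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1} and of Corollaries \ref{cor_log2} and \ref{cor_curve}]
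If no $\lambda_k$ is finite, then $M$ is not uniruled and $\sigma\leq0$ by Theorem \ref{ou}. So we may assume that $r\geq1$.\par

For $k\leq r$, let $t_k$ be the largest number of the form $2^j\lambda_1$, with $j$ an integer, which does not exceed $\lambda_k$. Then $t_1=\lambda_1$ and $t_k>\lambda_k/2$. Theorem \ref{mthm2} gives $\sigma\leq2\sum1/\lambda_k$, which is Theorem \ref{mthm1}.\par

Next, for $\theta\in[0,1]$, let $t_k(\theta)$ be the largest number of the form $2^{j+\theta}$ which does not exceed $\lambda_k$. These numbers also satisfy the hypotheses of Theorem \ref{mthm2}, and
$$\int_0^1\frac{d\theta}{t_k(\theta)}=\frac1{\lambda_k}\int_0^12^u\,du=\frac1{\lambda_k\log2}.$$
Integrating the inequality $\sigma\leq c$ over $\theta$ proves Corollary \ref{cor_log2}.\par

Finally, let $\sigma>0$. If we had $\lambda_k>2(1+\ldots+\frac1n)\,k/\sigma$ for all $k$, then we would get $2\sum1/\lambda_k<\sigma$, contradicting Theorem \ref{mthm1}. So the opposite inequality holds for some $k$, and a curve attaining $\lambda_k$ proves Corollary \ref{cor_curve}.
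\end{proof}

\begin{remark}
Theorem \ref{mthm2} also bounds individual minima. Let $2\leq k\leq n$ and suppose that $\sigma\lambda_1>k$. The constant choice $t_i=\lambda_1$ shows that $r\geq k$. Taking $t_i=\lambda_1$ for $i<k$ and $t_i=\lfloor\lambda_k/\lambda_1\rfloor\lambda_1$ for $i\geq k$, we then obtain
$$\left\lfloor\frac{\lambda_k}{\lambda_1}\right\rfloor\leq\frac{r-k+1}{\sigma\lambda_1-k}.$$
\end{remark}

\section{Sharpness of the estimates}
In this section, we prove Theorems \ref{sharp} and \ref{counter}. All of our examples are compactifications of $\CC^n$ of the following kind.\par

Let $Y$ be a normal subvariety of dimension $n$ of a weighted projective space $\PP(1,a_1,\ldots,a_N)$ with coordinates $x_0,\ldots,x_N$. Assume that $x_1,\ldots,x_n$ identify the affine part $\{x_0=1\}$ of $Y$ with $\CC^n$, and that $-K_Y=\OO(\iota)$ as $\QQ$-Cartier divisor classes. If $f:\PP^1\to Y$ meets $\CC^n$, then the affine coordinates $x_i\circ f$ are rational functions, and we put
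$$h_p(f)=\max\Big\{0,\ \max_{1\leq i\leq N}\frac{-\ord_p(x_i\circ f)}{a_i}\Big\},\qquad p\in\PP^1.$$
For a common multiple $a$ of the weights, $\OO(a)$ is generated by $x_0^a$ and the $x_i^{a/a_i}$. Therefore
\begin{equation}\label{degree}
\OO(1)\cdot f=\sum_{p\in\PP^1}h_p(f).
\end{equation}

\begin{lemma}\label{examples}
Let $0<t_1\leq\ldots\leq t_n$, and assume that $h_p(f)\geq t_k$ whenever $f$ meets $\CC^n$ and $x_k\circ f$ has a pole at $p$, for $k=1,\ldots,n$. Let $\nu:M\to Y$ be a projective resolution which is an isomorphism over $\CC^n$. Then, for every $\varepsilon>0$, there is a K\"ahler form on $M$ with $\sigma>\iota-\varepsilon$ and $\lambda_k\geq t_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $A$ be an ample divisor on $M$, and take a K\"ahler form in the class $\nu^*\OO(1)+\delta A$ with $\delta>0$. By the projection formula, $\sigma\to\iota$ as $\delta\to0$.\par

Let $f$ be a free curve of rank at least $k$ in $M$. The rank equals $n-h^0(\PP^1,f^*\Omega_M^1)$, so it does not drop under small deformations. We may thus assume that $f$ maps two distinct points $p_1,p_2$ into $\CC^n$. By (F1), the deformations $f'$ of $f$ with $f'(p_1)=f(p_1)$ form a smooth family, and evaluation at $p_2$ has a differential of rank at least $k$. So the points $f'(p_2)$ do not all have the same coordinates $x_k,\ldots,x_n$. Hence, for some $f'$ and some $j$ with $k\leq j\leq n$, the function $x_j\circ f'$ is non-constant and has a pole. By \eqref{degree}, the area of $f'$, which equals that of $f$, is at least $t_j\geq t_k$.
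\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For a large real number $\rho$, the integers $a_k=\lfloor\rho/t_k\rfloor$ are positive and satisfy
$$\frac{\rho}{a_k}\geq t_k\qquad\text{and}\qquad\sum_{k}\frac{a_k}{\rho}>\sum_k\frac1{t_k}-\varepsilon.$$
These properties persist when $\rho$ and the $a_k$ are divided by the greatest common divisor of the $a_k$, so we may assume that this divisor is one. Then $Y=\PP(1,a_1,\ldots,a_n)$ has $\iota=1+\sum a_k$, and a pole of $x_k\circ f$ at $p$ forces $h_p(f)\geq1/a_k$. We apply Lemma \ref{examples} and multiply the resulting K\"ahler form by $\rho$. This gives $\lambda_k\geq t_k$, with $\sigma$ arbitrarily close to $\iota/\rho$. If the ratios $t_{k+1}/t_k$ are integers, we take $\rho=t_n$ and $a_k=t_n/t_k$ instead, so that $\iota/\rho=1/t_n+\sum1/t_k$.
\end{proof}

We turn to the negative statements in Theorem \ref{counter}, which come from the $E_8$ surface singularity. Let $m\geq1$ and $n\geq3m+1$. On $\CC^n$ we use, in this order, coordinates
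$$u_1,\ldots,u_m,\quad v_1,\ldots,v_m,\quad w_1,\ldots,w_m,\quad x_{3m+1},\ldots,x_n$$
of weights $15$, $10$, $6$ and $1$, respectively. We add $x_0$ of weight $1$ and $y_1,\ldots,y_m$ of weight $25$, and we define $Y$ by the equations
$$x_0^5\,y_i=u_i^2+v_i^3+w_i^5,\qquad i=1,\ldots,m,$$
all of which have degree $30$.\par

Away from $x_0=0$, the affine cone over $Y$ is smooth and irreducible of dimension $n+1$. Its intersection with $x_0=0$ is the product of $m$ surfaces $u^2+v^3+w^5=0$ with an affine space, and this product is reduced and irreducible of dimension $n$. So the cone is an irreducible complete intersection which is smooth in codimension one, and $Y$ is normal. The locus $x_0=x_n=0$ has codimension two in $Y$, and the ambient space is smooth away from it. Adjunction therefore gives
$$\iota=1+(n-3m)+(15+10+6+25)m-30m=n+1+23m.$$

Suppose that $h_p(f)<1/5$. Then the functions $u_i,v_i,w_i$ have poles of order at most $2,1,1$ at $p$, respectively. Any poles of $u_i^2$, $v_i^3$, $w_i^5$ thus have orders in the disjoint sets $\{2,4\}$, $\{3\}$, $\{5\}$, and they cannot cancel in $y_i$. Since $y_i$ has weight $25$, we conclude that, in all cases, a pole of $u_i$, $v_i$ or $w_i$ at $p$ forces
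$$h_p(f)\geq\frac2{25},\qquad h_p(f)\geq\frac3{25}\qquad\text{or}\qquad h_p(f)\geq\frac15,$$
respectively. A pole of one of $x_{3m+1},\ldots,x_n$ forces $h_p(f)\geq1$. Lemma \ref{examples} now provides K\"ahler forms on a resolution of $Y$ with $\lambda_1\geq2/25$, $\lambda_n\geq1$, and
\begin{equation}\label{e8}
\begin{gathered}
\sigma>n+1+23m-\varepsilon,\\
\sum_{k=1}^n\frac1{\lambda_k}\leq\left(\frac{25}2+\frac{25}3+5\right)m+n-3m=n+23m-\frac m6.
\end{gathered}
\end{equation}
Thus, $\sigma-\sum1/\lambda_k>1+m/6-\varepsilon$. For $m=1$ and small $\varepsilon$, this exceeds $1/\lambda_n$, so \eqref{ideal} fails for every $n\geq4$. For $m=70$ and small $\varepsilon$, it exceeds $25/2\geq1/\lambda_1$, which proves the last statement of Theorem \ref{counter} for all $n\geq211$.\par

It remains to prove \eqref{ideal} for $n\leq2$. For $n=1$, it follows from the Gauss-Bonnet theorem. For surfaces which are not uniruled, it follows from Theorem \ref{ou}. So let $M$ be a uniruled surface. Then $M$ is projective and $\alpha=[\omega]$ is an ample real divisor class. With $c=1/\lambda_1+2/\lambda_2$, we have to show that $(K_M+c\alpha)\cdot\alpha\geq0$.\par

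Suppose that $E$ is a $(-1)$-curve whose area $\mu=\alpha\cdot E$ is less than $1/c$. If $M\to M'$ is its contraction and $\alpha'$ is the push-forward of $\alpha$, then $\alpha'$ is ample and
$$(K_M+c\alpha)\cdot\alpha=(K_{M'}+c\alpha')\cdot\alpha'+\mu(1-c\mu)\geq(K_{M'}+c\alpha')\cdot\alpha'.$$
Moreover, $\lambda_k(M)\leq\lambda_k(M')$, because a general deformation of a free curve in $M'$ avoids a given point. We repeat this as long as possible, keeping $c$ fixed. By the cone theorem, we arrive at a surface $M'$ such that $K_{M'}+c\alpha'$ is nef, or $M'=\PP^2$, or $M'$ is a $\PP^1$-bundle over a curve. It suffices to show that $\sigma(\alpha')\leq c$. This is clear in the first case. It also holds in the second, because $\PP^2$ satisfies \eqref{ideal} with equality.\par

In the third case, let $\gamma$ be the genus of the base, let $F$ be the class of a fiber, and let $\zeta$ be one half of the relative anticanonical class. Then $\zeta^2=0$ and $\zeta\cdot F=1$. Writing $\alpha'=a\zeta+bF$ with $a,b>0$, we find
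$$\sigma(\alpha')=\frac1a+\frac{1-\gamma}{b}.$$
The fibers have area $a$, so $\lambda_1\leq a$, and we are done if $\gamma\geq1$. Otherwise, $M'$ is a Hirzebruch surface $\mathbb F_e$, and it suffices to show that $\lambda_2\leq2b$. If $e\geq1$, the negative section has area $b-ea/2>0$. A section of self-intersection $e$ is then free of rank two and has area $b+ea/2<2b$. If $e=0$, we may assume that $a\leq b$ by exchanging the rulings, and the diagonal has rank two and area $a+b\leq2b$. This completes the proof of Theorem \ref{counter}.

\section{Concluding remarks}\label{sec_concl}
Our results leave three questions open. The first concerns the smallest constant $C$ such that
$$\sigma\leq C\left(\frac2{\lambda_1}+\frac1{\lambda_2}+\ldots+\frac1{\lambda_n}\right)$$
holds for compact K\"ahler manifolds of all dimensions. Corollary \ref{cor_log2}, together with \eqref{e8} for $n=3m+1$ and $m\to\infty$, shows that
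$$\frac{156}{155}\leq C\leq\frac1{\log2}.$$
We do not know the value of $C$. The second question is whether \eqref{ideal} holds for threefolds. The third is whether, under the divisibility assumption of Theorem \ref{mthm2}, the bound on $\sigma$ remains true with one of the two terms $1/t_1$ replaced by $1/t_r$. By Theorem \ref{sharp}, this would be sharp for $r=n$. The pseudo-effectivity statement admits no such improvement, as one sees on $\PP^1\times\PP^1$ with factors of very different areas. A proof would therefore have to use more about $\omega^{n-1}$ than its non-negativity on pseudo-effective classes.\par

To summarize, for $0<t_1\leq\ldots\leq t_n<\infty$, let $\Sigma(t)$ be the supremum of $\sigma$ over all compact K\"ahler manifolds of dimension $n$ with $\lambda_k\geq t_k$ for all $k$. Writing $T=1/t_1+\ldots+1/t_n$, we have shown the following.
\begin{itemize}
\item[(1)] In all cases, $T\leq\Sigma(t)\leq2T$.
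\item[(2)] If the ratios $t_{k+1}/t_k$ are integers, then $T+1/t_n\leq\Sigma(t)\leq T+1/t_1$.
\item[(3)] Without this assumption, $\Sigma(t)$ can exceed $T+1/t_1$.
\end{itemize}

\end{document}
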